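\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[text={16cm,22cm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\DD}{D}
\DeclareMathOperator{\DDd}{D^d}
\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\FO}{FO}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\dep}{{=}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
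\newcommand{\cP}{\mathcal{P}}
\newcommand{\sat}[2]{\Vert #1\Vert^{#2}}

\title{Dimension as a complete invariant\\ in team semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The upper dimension of Hella, Luosto and V\"a\"an\"anen gives a necessary condition for one atom of team semantics to be definable from another. We show that the condition is also sufficient for all satisfiable first order atoms that are downward closed and domain independent: on large finite models, $\beta$ is definable from $\alpha$ with Lindstr\"om quantifiers if and only if the dimension of $\beta$ is at most a fixed power of that of $\alpha$. The proof rests on a classification. The dimension of such an atom is $1$, bounded, polynomial, exponential or at least factorial. One can decide which case holds, and each of the first four cases corresponds to a single logic, even without generalized quantifiers. On infinite models these atoms generate exactly six logics.

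We also settle the question whether every first order atom has polynomial or exponential dimension. There is a gap above polynomial growth for all disjunctive embedded dependencies and for all convex first order atoms. In general there is none: every counting function of an existential second order sentence is, up to an additive constant, the dimension of a union closed first order atom. Polynomial growth is undecidable.
\end{abstract}

\section{Introduction}

A finite downward closed family of sets is determined by its maximal members, and their number is an obvious measure of its complexity. In team semantics this number has a logical meaning. There formulas are satisfied by sets of assignments, called teams \cite{Va}, so an atom $\alpha$ determines a family of relations on each domain. Hella, Luosto and V\"a\"an\"anen \cite{HLV} attached to $\alpha$ a function $\Dim_\alpha(n)$, its upper dimension on domains of size $n$, which in the downward closed case counts the maximal teams. They proved that the usual connectives and all Lindstr\"om quantifiers increase dimension at most polynomially, and derived arity hierarchies for the dependence, exclusion, inclusion, anonymity and independence atoms.

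This is a method for proving non-definability. It leaves open whether dimension is the only obstacle to definability, and which dimensions occur. The second question is the last problem of \cite{HLV}: is the dimension of every first order atom polynomial or exponential, and can one decide which?

We answer the first question for the satisfiable first order atoms that are downward closed and domain independent. We call them \emph{denial atoms}, because each is given by finitely many forbidden patterns. We prove that a denial atom $\beta$ is definable from a denial atom $\alpha$ with Lindstr\"om quantifiers, on large finite models, exactly when $\Dim_\beta\le\Dim_\alpha^c$ for some $c$ (Theorem~\ref{complete}). Behind this is a classification (Theorem~\ref{class}). A denial atom is either equivalent to one of four explicit atoms, or it can express that a team is a partial injection. In combinatorial terms, the number of maximal relations on $n$ elements that avoid finitely many given patterns is bounded, $n^{\Theta(1)}$, $2^{\Theta(n)}$ or at least $n^{\Omega(n)}$.

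The answer to the second question is negative in general (Theorems~\ref{realize} and~\ref{undec}). For instance, there are first order atoms of dimension $n^{\Theta(\log n)}$ and $n^{\Theta(\log^* n)}$. A dichotomy does hold for the embedded dependencies, which include the five families of atoms above (Theorem~\ref{ded}), and for convex atoms (Theorem~\ref{convex}).

Our work draws on several lines of research. Dimension arguments for teams go back to Ciardelli \cite{Ci} and were developed for modal and propositional logics in \cite{HLSV,LV,HHV}. Galliani \cite{Ga19} showed that a downward closed, domain independent atom keeps sentences first order just in case it is definable from constancy atoms. The idea of passing to maximal relations, used in Section~\ref{interp}, is his. He also characterized the inequality-free embedded dependencies that keep sentences first order \cite{Ga25}, by formulas that resemble the cores of Section~\ref{embedded}.

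Shelah \cite{Sh73} proved that on infinite domains there are only four first order definable second order quantifiers. We use his notion of interpretability throughout, and his theorem once, in Section~\ref{infinite}. On finite domains the picture is different, since a quantifier may interpret sets or injections only up to some intermediate size \cite{Sh00,DS}. The point of Section~\ref{tools} is that for denial atoms no intermediate sizes occur. Sets and permutations also appear as levels of binary NP in \cite{DLS}. Finally, jumps like ours are known for the number of \emph{all} members of a hereditary class \cite{SZ,BBW,LT}. Those results do not apply here, as the maximal members do not form a hereditary class.

\subsection*{An outline of the paper}

Section~\ref{basic} fixes the notions we need and reduces definability between denial atoms to interpretability between their maximal relations. Section~\ref{tools} is the combinatorial part of the classification. In Section~\ref{apps} we deduce the classification and the converse of the preservation theorem of \cite{HLV}. Section~\ref{dich}, which depends only on Section~\ref{basic} and the notion of twins, treats the dichotomy problem. Section~\ref{infinite} is about infinite models, and Section~\ref{concl} lists some open questions.

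\section{Basic notions}\label{basic}

\subsection{Families of sets}

We write $[A,B]=\{X\mid A\subseteq X\subseteq B\}$. The following is equivalent to the definition in \cite{HLV}.

\begin{definition}
Let $\cA$ be a family of subsets of a finite set and let $T\in\cA$. A set $G\supseteq T$ \emph{dominates} $T$ if $[T,G]\subseteq\cA$, and a set $K\subseteq T$ \emph{supports} $T$ if $[K,T]\subseteq\cA$. The \emph{upper dimension} $\DD(\cA)$ is the least number of sets needed to dominate all members of $\cA$. The \emph{dual upper dimension} $\DDd(\cA)$ is the least number needed to support them. The \emph{cylindrical dimension} $\CD(\cA)$ is the least number of intervals with union $\cA$.
\end{definition}

Both $\DD(\cA)$ and $\DDd(\cA)$ are at most $\CD(\cA)$. The family $\cA$ is \emph{convex} if $[S,T]\subseteq\cA$ for all $S,T\in\cA$. In that case, and in particular if $\cA$ is downward closed, $\DD(\cA)$ is the number of maximal members of $\cA$.

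A \emph{hitting set} of a family $\cP$ is a set that meets every member of $\cP$. Let $H_h(\cP)$ be the union of those inclusion-minimal hitting sets that have at most $h$ elements.

\begin{lemma}\label{folk}
\begin{enumerate}[(a)]
\item A directed graph without loops and with out-degrees at most $b$ has an independent set containing at least a fraction $1/(2b+1)$ of the vertices. If the graph is infinite, it has an independent set of full cardinality.
\item If all members of $\cP$ have at most $p\ge1$ elements, then $|H_h(\cP)|\le hp^h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every finite subgraph has a vertex of total degree at most $2b$. So every finite subgraph, and by compactness the whole graph, is $(2b+1)$-colourable.

(b) Starting from the empty set, repeatedly take a member of $\cP$ that is not yet hit and branch over its elements. Every minimal hitting set of size at most $h$ is a leaf of this tree at depth at most $h$.
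\end{proof}

\subsection{Atoms}

An \emph{atom of width $k$} is an isomorphism closed class $\alpha$ of pairs $(M,R)$ with $R\subseteq M^k$. We put $\sat{\alpha}{M}=\{R\mid(M,R)\in\alpha\}$ and $\Dim_\alpha(n)=\DD(\sat{\alpha}{M})$ for $|M|=n$. The atom is \emph{first order} if the class is defined by a first order sentence, and \emph{domain independent} if membership depends only on $R$. It has the \emph{empty team property} if $\emptyset\in\sat{\alpha}{M}$ for all $M$. It is downward closed, convex or union closed if every $\sat{\alpha}{M}$ is. A \emph{point} of a relation is an element occurring in one of its tuples.

\begin{definition}
An atom $\alpha$ is a \emph{denial atom} if there is a finite set of nonempty finite relations, the \emph{forbidden patterns}, such that $R\in\sat{\alpha}{M}$ if and only if no subset of $R$ is isomorphic to a forbidden pattern. Such an $R$ is called \emph{free}. The class of pairs $(M,R)$ in which $R$ is a maximal free relation on $M$ is denoted by $\Max(\alpha)$.
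\end{definition}

By Zorn's lemma every free relation on $M$ is contained in a maximal one. The class $\Max(\alpha)$ is first order definable.

\begin{proposition}
The denial atoms are exactly the first order, domain independent, downward closed atoms with the empty team property.
\end{proposition}

\begin{proof}
Denial atoms clearly have these properties. Conversely, an atom with these properties is preserved under substructures. By the \L o\'s--Tarski theorem it is defined by a universal sentence, say with $v$ variables. The relations with at most $v$ points that violate the atom serve as forbidden patterns.
\end{proof}

\begin{example}\label{standard}
The following denial atoms will be our yardsticks.
\begin{center}
\begin{tabular}{cllc}
 & atom & the team is & dimension\\ \hline
$\alpha_0$ & $x=x$ & arbitrary & $1$\\
$\alpha_1$ & $x=y\ \underline{\vee}\ x\neq y$ & inside the diagonal or disjoint from it & $2$\\
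$\alpha_2$ & $\dep(x)$ & empty or a singleton & $n$\\
$\alpha_3$ & $x\mid y$ & a relation with disjoint domain and range & $2^n-2$\\
$\alpha_4$ & $\dep(x,y)\wedge\dep(y,x)$ & a partial injection & $n!$\\
$\alpha_5$ & $\dep(x,y)$ & a partial function & $n^n$
\end{tabular}
\end{center}
The dimensions are given for $n\ge2$.
\end{example}

\subsection{Definability and interpretability}\label{interp}

We use the semantics of \cite{HLV}. A team $T$ satisfies a first order literal if all its assignments do, and it satisfies $\alpha(\vec z)$ if $\{s(\vec z)\mid s\in T\}\in\sat{\alpha}{M}$. It satisfies $\phi\wedge\psi$ if it satisfies both conjuncts, and $\phi\vee\psi$ if it is the union of a team satisfying $\phi$ and a team satisfying $\psi$. Let $\cK$ be an isomorphism closed class of pairs $(M,E)$ with $E\subseteq M^r$. Then $T$ satisfies the Lindstr\"om quantification $Q_\cK\vec y\,\psi$ if there are $F(s)$ with $(M,F(s))\in\cK$, for $s\in T$, such that $\{s(\vec b/\vec y)\mid s\in T,\ \vec b\in F(s)\}$ satisfies $\psi$. The quantifiers $\exists$ and $\forall$ are special cases. The logic $\FO(\alpha)$ is built from literals and $\alpha$ by $\wedge,\vee,\exists,\forall$, and $\FO(\alpha,\QQ)$ allows all Lindstr\"om quantifiers.

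A statement holds on \emph{large} domains if it holds on all domains, finite or infinite, with at least $n_0$ elements, for some natural number $n_0$.

\begin{definition}
\begin{enumerate}[(a)]
\item We write $\beta\le\alpha$ if $\beta(\vec x)$ is equivalent on large domains to a formula of $\FO(\alpha)$ in the empty vocabulary. The atoms are \emph{equivalent} if $\beta\le\alpha\le\beta$.
\item A class $\cK$ of relations \emph{interprets} a class $\cL$ if there is a first order formula $\theta(\vec x,R_1,\dots,R_m)$ such that on large domains every member of $\cL$ is defined by $\theta$ from some $R_1,\dots,R_m$ in $\cK$ on the same domain.
\end{enumerate}
\end{definition}

Both relations are transitive. If $\beta\le\alpha$, then by substitution every formula of $\FO(\beta)$, in any vocabulary, is equivalent on large models to a formula of $\FO(\alpha)$. If $\cK$ interprets the singletons, then interpreting formulas may use parameters and finite case distinctions.

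Let $\phi\in\FO(\alpha,\QQ)$ have $m$ occurrences of $\alpha$. We form a classical formula $\phi^\circ(R_1,\dots,R_m)$ by replacing the $i$th occurrence $\alpha(\vec z)$ with $R_i(\vec z)$, and by reading $Q_\cK\vec y\,\psi$ as ``the relation defined by $\psi$ contains a member of $\cK$''. It is monotone in each $R_i$.

\begin{lemma}\label{normal}
Let $\alpha$ be a denial atom.
\begin{enumerate}[(a)]
\item A team $T$ satisfies $\phi\in\FO(\alpha,\QQ)$ if and only if there are free relations $\vec R$ such that every $s\in T$ satisfies $\phi^\circ(\vec R)$.
\item For every first order formula $\psi(\vec x,R_1,\dots,R_m)$ there is $\chi\in\FO(\alpha)$ with $m$ occurrences of $\alpha$ such that, for free $\vec R$ on a domain with at least two elements, $\chi^\circ(\vec x,\vec R)$ holds if and only if all $R_i$ are maximal and $\psi(\vec x,\vec R)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
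(a) We use induction on $\phi$. For $\alpha(\vec z)$ the claim is downward closure. For $\wedge$ and $\vee$ the two subformulas involve disjoint sets of symbols $R_i$, so witnesses can be combined, and a team is split according to which disjunct of $\phi^\circ$ holds. For $Q_\cK$, the sets $F(s)$ are the members of $\cK$ that $\phi^\circ$ asks for.

(b) There is a formula $N_i(\vec z)$, positive in $R_i$, saying that $R_i\cup\{\vec z\}$ is not free. A free $R_i$ is maximal if and only if $\forall\vec z\,(R_i(\vec z)\vee N_i(\vec z))$ holds, and then $N_i$ defines its complement. Put $\psi$ in negation normal form, replace $\neg R_i$ with $N_i$, add these $m$ sentences as conjuncts, and pass to prenex form. The result is positive in $\vec R$.

Let $R_i(\vec t_1),\dots,R_i(\vec t_p)$ be the occurrences of $R_i$. Replace $R_i(\vec t_j)$ with $u_j=u_j'$, where the new variables are quantified existentially at the end of the prefix, and add to the matrix the conjunct
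\[
\forall\vec z\,\Bigl(R_i(\vec z)\vee\bigwedge_{j}(u_j\ne u'_j\vee\vec z\ne\vec t_j)\Bigr).
\]
By positivity this preserves the meaning. After doing so for every $i$, each $R_i$ occurs once, and we obtain $\chi$ by writing $\alpha$ in its place.
\end{proof}

\begin{proposition}\label{reduce}
Let $\alpha$ be a denial atom.
\begin{enumerate}[(a)]
\item If an atom $\beta$ is defined on domains of size $n$ by a formula of $\FO(\alpha,\QQ)$ with $m$ occurrences of $\alpha$, then $\Dim_\beta(n)\le\Dim_\alpha(n)^m$.
\item If $\beta$ is a denial atom, then $\beta\le\alpha$ if and only if $\Max(\alpha)$ interprets $\Max(\beta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $\phi$ defines $\beta$. By Lemma~\ref{normal}(a) and monotonicity, $\sat{\beta}{M}$ consists of the subsets of the relations defined by $\phi^\circ(\vec R)$ with $\vec R$ maximal. So every maximal member of $\sat{\beta}{M}$ is one of these relations. This proves (a) and one direction of (b).

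Conversely, let $\theta$ interpret $\Max(\beta)$ in $\Max(\alpha)$. Let $\psi$ say that $\theta(\vec x,\vec R)$ holds and that the relation defined by $\theta$ satisfies $\beta$. The formula $\chi$ of Lemma~\ref{normal}(b) defines $\beta$.
\end{proof}

The proof treats each domain separately, so (b) also holds when only infinite domains are considered.

\section{Sunflowers and clones}\label{tools}

In this section $\alpha$ is a denial atom of width $k$, and $v\ge\max\{k,2\}$ bounds the number of points of each forbidden pattern. A \emph{maximal relation} is a member of $\Max(\alpha)$. We \emph{can interpret} a relation if it is defined from maximal relations by a first order formula that depends only on $\alpha$. The same formula then interprets its images under permutations of the domain, which we call its \emph{copies}. A set has \emph{linear size} in $M$ if it has at least $\varepsilon|M|$ elements, where $\varepsilon>0$ depends only on $\alpha$. For infinite $M$ this means $|M|$ elements.

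\subsection{The type of an atom}

Elements $u,u'$ are \emph{twins} in $R$ if the transposition $(u\,u')$ is an automorphism of $R$. This is an equivalence relation, and every permutation that preserves each twin class is an automorphism.

\begin{definition}
The \emph{type} of $\alpha$ is the least $i$ for which (T$i$) below holds, and it is $4$ if none of them holds.
\begin{enumerate}
\item[(T0)] A relation is free whenever all its one-element subsets are free.
\item[(T1)] Every maximal relation has a single twin class.
\item[(T2)] For some $s$, every maximal relation has a twin class that misses at most $s$ elements of its domain.
\item[(T3)] For some $s$, every maximal relation has at most $s$ twin classes.
\end{enumerate}
\end{definition}

Under (T0) there is just one maximal relation on each domain, so each condition implies the next.

A \emph{piece} is a pair $(V,Y)$ with $V$ finite and $Y\subseteq V^k$. It is \emph{inside} $R$ if $Y\subseteq R$. For $C\subseteq V$ and a cardinal $\lambda$, the \emph{sunflower} $Y_C^\lambda$ is the union of $\lambda$ copies of the piece that coincide on $C$ and are otherwise disjoint. The copies of $V\setminus C$ are its \emph{petals}. A forbidden pattern meets at most $v$ petals, so if $Y_C^v$ is free, then every $Y_C^\lambda$ is free.

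\begin{lemma}\label{sunflower}
For every $l$ there is $N$ with the following property. Let $(V_a,Y_a)$, $a<N$, be pieces with $|V_a|\le l$ inside a free relation, and let the sets $Z_a\subseteq V_a$ be pairwise disjoint. Then $(Y_a)_C^\omega$ is free for some $a$ and some $C\subseteq V_a\setminus Z_a$.
\end{lemma}

\begin{proof}
Enumerate each $V_a$. By the sunflower lemma of Erd\H os and Rado \cite{ER}, many of the $V_a$ have the same pairwise intersection $C$. By the pigeonhole principle, for $v$ of these the enumerations induce isomorphisms between the triples $(V_a,Y_a,Z_a)$ that fix $C$ pointwise. The $Z_a$ are disjoint, so they miss $C$. The union of the $v$ pieces is $(Y_a)_C^v$, and it is free.
\end{proof}

A piece $(V,Y)$ \emph{distinguishes} $u,u'\in V$ if there is $t\in Y$ such that $Y\cup\{(u\,u')t\}$ is not free. Then $u,u'$ are not twins in any free relation containing $Y$. Conversely, two non-twins of a maximal relation $R$ are distinguished by a piece inside $R$ with at most $2v+2$ elements. Indeed, take $t\in R$ with $(u\,u')t\notin R$, together with a forbidden pattern in $R\cup\{(u\,u')t\}$.

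\begin{lemma}\label{decide}
\begin{enumerate}[(a)]
\item (T1) fails if and only if some free piece $(V,Y)$ with $|V|\le2v+2$ distinguishes two elements $u,u'$.
\item (T2) fails if and only if, moreover, the piece can be chosen so that $Y_C^v$ is free for some $C\subseteq V\setminus\{u,u'\}$.
\item The type of $\alpha$ is computable from the forbidden patterns.
\end{enumerate}
\end{lemma}

\begin{proof}
We have just proved (a).

(b) If (T2) fails, then there are maximal relations with arbitrarily many disjoint pairs of non-twins, and Lemma~\ref{sunflower} applies. Conversely, a maximal extension of $Y_C^\lambda$ has $\lambda$ disjoint pairs of non-twins, so each of its twin classes misses at least $\lambda$ elements.

(c) Condition (T0) says that each forbidden pattern contains a tuple that is not free on its own. So (T0), (T1) and (T2) can be tested.

Condition (T3) fails if and only if for every $N$ some free relation has $N$ elements $u_i$ that are pairwise distinguished by pieces inside it of size at most $2v+2$. For a given $N$ this is a finite search. We show that one computable value $N_0$ suffices.

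Let $\vec w_{ij}$ enumerate the piece for $i<j$, and put $L=2v+6$. For $l\le L$, colour an $l$-element set of indices by the equalities and the tuples of the relation that hold among the corresponding $u_i$ and $\vec w_{ij}$. Let $N_0$ be a Ramsey number that guarantees $L$ indices homogeneous for all these colourings. Given any $N$, take formal elements $u_i,\vec w_{ij}$ with indices below $N$. Copy the equalities and tuples among them from the homogeneous set, according to the order of the indices. Transitivity of equality, its compatibility with the relation, and the absence of a forbidden pattern each involve at most $L$ indices. So we obtain a free relation with $N$ pairwise distinguished elements.
\end{proof}

\subsection{Interpreting elements and sets}

\begin{lemma}\label{points}
\begin{enumerate}[(a)]
\item If the type is at least $1$, then $\Max(\alpha)$ interprets $\Max(\alpha_1)$.
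\item If the type is at least $2$, then $\Max(\alpha)$ interprets the singletons.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Some forbidden pattern consists of tuples that are each free on their own. So a large domain carries at least two maximal relations. Let $\theta$ define the diagonal if $R_1=R_2$ and its complement otherwise.

(b) By Lemma~\ref{decide}(a), every large domain carries a maximal $R$ with non-twins $u,u'$. The symmetric difference of $R$ and $(u\,u')R$ is nonempty, and each of its tuples contains $u$ or $u'$. Let $\cP$ consist of the sets of points of these tuples. Then $H_2(\cP)$ is nonempty, has at most $2k^2$ elements, and is first order definable from the two relations. Every singleton is the intersection of two of its copies.
\end{proof}

A \emph{matching} is a partial injection whose domain and range are disjoint. A binary relation $H$ \emph{follows} a matching $\mu$ if $H(x)=\{\mu(x)\}$ for all $x$ in the domain of $\mu$, where $H(x)=\{y\mid(x,y)\in H\}$.

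\begin{lemma}\label{amplify}
Suppose that the type is at least $2$.
\begin{enumerate}[(a)]
\item If on every large $M$ we can interpret a set $Z$ such that $Z$ and $M\setminus Z$ have linear size, then $\Max(\alpha)$ interprets all sets.
\item If on every large $M$ we can interpret a relation that follows a matching $\mu$ of linear size, then $\Max(\alpha)$ interprets all partial injections.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $|Z|\le|M\setminus Z|$. Every subset of a copy of $Z$ is the intersection of two copies of $Z$. Every subset of $M$ is the union of a bounded number of such sets.

(b) If $M$ is infinite, shrink $\mu$ so that it leaves $|M|$ elements untouched. Take two copies of $\mu$ with the same domain that agree on half of it and disagree on the rest. Let $H_1,H_2$ be interpreted relations following them. The set $\{x\mid H_1(x)=H_2(x)\}$ satisfies the hypothesis of (a), so all sets are interpreted. Restricting the first coordinate to a set, we can now interpret every subset of a copy of $\mu$.

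A partial injection consists of fixed points, paths and cycles. So it is the union of the identity on a set and three matchings. Each matching is the union of a bounded number of subsets of copies of $\mu$.
\end{proof}

\begin{lemma}\label{sets}
If the type is $3$, then $\Max(\alpha)$ interprets all sets.
\end{lemma}

\begin{proof}
Place on $M$ the sunflower of Lemma~\ref{decide}(b), with a linear number of petals, and extend it to a maximal relation. The complement of each twin class has linear size. By (T3) some twin class has linear size too. It is definable with one parameter, so Lemma~\ref{amplify}(a) applies.
\end{proof}

\subsection{Interpreting injections}

An atom of type $4$ has maximal relations with arbitrarily many twin classes. However, distinguishing $N$ elements pairwise may take about $N^2$ auxiliary elements, whereas we need a matching of linear size on every large domain. We get around this by asking whether the petals of a free sunflower can always be made to share one more element.

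\begin{definition}
The atom $\alpha$ is \emph{permissive} if for every piece $(V,Y)$, every $C\subseteq V$ and every $z\in V\setminus C$, freeness of $Y_C^\omega$ implies freeness of $Y_{C\cup\{z\}}^\omega$.
\end{definition}

For example, all exclusion atoms are permissive. The atom $\alpha_4$ is not, since disjoint edges are free and a star is not.

\begin{lemma}\label{nonperm}
If $\alpha$ has type $4$ and is not permissive, then $\Max(\alpha)$ interprets all partial injections.
\end{lemma}

\begin{proof}
Let $Y_C^\omega$ be free and $Y^v_{C\cup\{z\}}$ not free. Then $P=V\setminus(C\cup\{z\})$ is nonempty. Place on $M$ a sunflower $Y_C^\lambda$ with a linear number of petals $\{z_a\}\cup P_a$, and extend it to a maximal relation $R$.

For $x\in M\setminus C$ let $\cP(x)$ consist of the sets $f[P]$, where $f\colon V\to M$ is an injection that fixes $C$ pointwise, sends $z$ to $x$ and maps $Y$ into $R$. Since $R$ is free, $\cP(x)$ does not have $v$ pairwise disjoint members. So it has a hitting set of size at most $h=v|P|$. Put $H(x)=H_h(\cP(x))$. The relation $H$ is first order definable from $R$ and the elements of $C$, and the sets $H(x)$ have bounded size by Lemma~\ref{folk}(b). As $P_a\in\cP(z_a)$, there is $y_a\in H(z_a)\cap P_a$. Note also that $z_a\notin H(z_a)$.

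By Lemma~\ref{folk}(a) we can keep a linear number of indices so that $H(z_a)$ contains neither $z_b$ nor $y_b$ for $b\neq a$. Let $E$ be the union of the sets $H(z_a)\setminus\{y_a\}$ over the indices we keep. After discarding a further fixed fraction of the indices, there is room for a permutation $\pi$ that fixes all remaining $z_a$ and $y_a$ and satisfies $\pi E\cap E=\emptyset$. (If $M$ is infinite, discard $|M|$ indices and keep $|M|$. The discarded $z_a$ provide the room.) Then $H\cap\pi H$ follows the matching $z_a\mapsto y_a$, and Lemma~\ref{amplify}(b) applies.
\end{proof}

Let $t[x/u]$ be the result of replacing all occurrences of $u$ in the tuple $t$ with $x$. To \emph{clone} $u$ in a relation $R$ is to add a new element $x$ and the tuples $t[x/u]$ for $t\in R$. More generally, let $g$ map a set of new elements to old ones. Then $R^g$ consists of the tuples obtained from tuples of $R$ by replacing some of their points $u$, each with an element of $g^{-1}(u)$. Every finite part of $R^g$ is obtained by adding clones one at a time.

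\begin{lemma}\label{clone}
If $\alpha$ is permissive, then there is $s_0$ such that for every free $R$ there is a set $C$ of at most $s_0$ elements for which $R^g$ is free whenever $g$ takes no value in $C$.
\end{lemma}

\begin{proof}
We first show that if $Y_C^\omega$ is free and $Y'$ arises from $Y$ by cloning an element $y\in V\setminus C$, then $(Y')_C^\omega$ is free.

Let $X_j$ be the union of $j$ copies of $Y'$ and infinitely many copies of $Y$, all coinciding on $C$ and otherwise disjoint. Then $X_0$ is free. Suppose $X_j$ is free. Let $X$ be the piece made of $j$ copies of $Y'$ and $v+1$ copies of $Y$. Let $P$ be the petal of the last copy of $Y$, with $y$ denoting its copy in $P$, and let $C'$ consist of the other elements of the piece. Then $X_{C'}^\omega$ is isomorphic to $X_j$. Applying permissiveness to the elements of $P\setminus\{y\}$ one after another, we see that $X^\omega_{C'\cup(P\setminus\{y\})}$ is free. This relation contains $j+1$ copies of $Y'$ and $v$ copies of $Y$ as they lie in $X_{j+1}$. A forbidden pattern meets at most $v$ petals, so $X_{j+1}$ is free. Hence $(Y')_C^\omega$ is free. By iteration, any cloning of elements of $V\setminus C$ keeps $Y$ free.

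Now let $R$ be free. Call a set $Z$ \emph{bad} if there is a piece $(V,Y)$ inside $R$, with $Z\subseteq V$ and $|V|\le v$, that can be made non-free by cloning elements of $Z$. By Lemma~\ref{sunflower} and the previous paragraph, the number of pairwise disjoint bad sets is bounded. Let $C$ be the union of a maximal disjoint family of them. If $R^g$ contains a forbidden pattern, then the originals of the clones in that pattern form a nonempty bad set. This set meets $C$, so $g$ takes a value in $C$.
\end{proof}

\begin{lemma}\label{perm}
If $\alpha$ has type $4$ and is permissive, then $\Max(\alpha)$ interprets all partial injections.
\end{lemma}

\begin{proof}
Call $u\ne u'$ \emph{separated} in $R$ if there is a tuple $t$, containing $u$ but not $u'$, such that exactly one of $t$ and $t[u'/u]$ is in $R$. This relation is symmetric.

Among $k+1$ pairwise non-separated elements, any two, say $u$ and $u'$, are twins. Indeed, if a tuple contains both, then it omits a third element $w$ of the set. We can replace $u$ with $w$, then $u'$ with $u$, then $w$ with $u'$, and no step changes membership in $R$. Since (T3) fails, Ramsey's theorem therefore gives maximal relations with arbitrarily many pairwise separated elements.

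We claim that there is a constant $c$ such that for every cardinal $N\ge2$ there are a maximal relation $R_0$ on a set $B$ with $|B|\le cN^2$, and a set $U\subseteq B$ of $N$ pairwise separated elements, such that $R_0^g$ is free for all $g$ with values in $U$.

For finite $N$, start with a maximal relation with $N+s_0$ pairwise separated elements. Let $B$ contain these elements. For each pair, let it also contain the points of a separating tuple and of a forbidden pattern that keeps the missing tuple out. Restrict the relation to $B$ and extend it to a maximal relation $R_0$ on $B$. The elements remain separated. For infinite $N$, compactness and the L\"owenheim--Skolem theorem give a maximal $R_0$ on $N$ elements with $N$ pairwise separated elements. In both cases we obtain $U$ by removing the exceptional set of Lemma~\ref{clone}. This proves the claim.

Now let $B\subseteq M$, $X\subseteq M\setminus B$ and $g\colon X\to U$. Extend $R_0^g$ to a maximal relation $R$ on $M$. By maximality of $R_0$ we have $R\cap B^k=R_0$. We show that for $x\in X$ and $u\in U$,
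\begin{equation}\label{decode}
g(x)=u\iff\text{for all }t\in B^k\text{ containing }u:\ \ (t\in R\leftrightarrow t[x/u]\in R).
\end{equation}
Let $g(x)=u$. If $t\in R_0$, then $t[x/u]\in R_0^g$. If $t\notin R_0$, then $R_0\cup\{t\}$ contains a forbidden pattern. Replacing $u$ with $x$ throughout gives a forbidden pattern in $R_0^g\cup\{t[x/u]\}$, so $t[x/u]\notin R$.

Next let $g(x)=u'\neq u$, and let $t$ separate $u$ from $u'$ in $R_0$. Put $t'=t[u'/u]$. Then $t[x/u]=t'[x/u']$, and by the first case this tuple is in $R$ if and only if $t'$ is. So the right side of (\ref{decode}) fails.

We use (\ref{decode}) twice. First take $N=2$ and $X=M\setminus B$, and let $g$ take each of its two values on half of $X$. The elements of $B$ can be named by parameters. So we can interpret a fibre of $g$, and by Lemma~\ref{amplify}(a) all sets. It follows from (\ref{decode}) that, for every $N$, we can interpret every function $g$ as above.

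Now take $N=\lfloor\sqrt{|M|/(c+2)}\rfloor$, or $N=|M|$ if $M$ is infinite. Choose disjoint sets $B,A,A'\subseteq M$ with $|A|=|A'|=N^2$. Choose $g_1,g_2\colon A\cup A'\to U$ such that $(g_1,g_2)$ maps each of $A$ and $A'$ bijectively onto $U^2$. Then
\[
\{(x,x')\in A\times A'\mid g_1(x)=g_1(x')\text{ and }g_2(x)=g_2(x')\}
\]
is a matching of linear size that we can interpret. Lemma~\ref{amplify}(b) finishes the proof.
\end{proof}

\section{Applications}\label{apps}

\subsection{The classification}

\begin{theorem}[Classification Theorem]\label{class}
Let $\alpha$ be a denial atom. Exactly one of the following holds, where the estimates are valid for all sufficiently large $n$.
\begin{enumerate}
\item[(0)] $\alpha$ is equivalent to $x=x$, and $\Dim_\alpha(n)=1$.
\item[(1)] $\alpha$ is equivalent to $x=y\ \underline{\vee}\ x\ne y$, and $2\le\Dim_\alpha(n)=O(1)$.
\item[(2)] $\alpha$ is equivalent to $\dep(x)$, and $\Dim_\alpha(n)=n^{\Theta(1)}$.
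\item[(3)] $\alpha$ is equivalent to $x\mid y$, and $\Dim_\alpha(n)=2^{\Theta(n)}$.
\item[(4)] $\dep(x,y)\wedge\dep(y,x)$ is definable from $\alpha$ on large domains, and $\Dim_\alpha(n)\ge n^{\Omega(n)}$.
\end{enumerate}
Case $(i)$ holds if and only if $\alpha$ has type $i$, so the case can be computed from the forbidden patterns. Moreover, $\alpha_0\le\alpha_1\le\alpha_2\le\alpha_3\le\alpha_4$.
\end{theorem}

\begin{proof}
An atom of type $0$ is expressed by a quantifier-free formula in equality, which gives case (0).

Let $\cC_1=\Max(\alpha_1)$, and let $\cC_2,\cC_3,\cC_4$ be the classes of singletons, sets and partial injections. Each of these classes interprets the previous one. If $\alpha$ has type $i\ge1$, then $\Max(\alpha)$ interprets $\cC_i$, by Lemmas~\ref{points}, \ref{sets}, \ref{nonperm} and~\ref{perm}.

For $i=1,2,3$ the converse holds too. Under (T1), (T2) or (T3), a maximal relation is quantifier-free definable from nothing, from $s$ elements, or from $s$ sets, respectively. There are only finitely many such definitions, and members of $\cC_1$ can be used to select one. So $\cC_i$ interprets $\Max(\alpha)$.

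By inspection $\alpha_i$ has type $i$ for $i\le4$, and $\Max(\alpha_4)\subseteq\cC_4$. Proposition~\ref{reduce}(b) now gives all the definability statements. The estimates follow from Proposition~\ref{reduce}(a) and Example~\ref{standard}, and they show that the cases exclude each other. Computability is Lemma~\ref{decide}(c).
\end{proof}

\subsection{The converse of the preservation theorem}

We write $\Dim_\beta\preceq\Dim_\alpha$ if there is $c$ such that $\Dim_\beta(n)\le\Dim_\alpha(n)^c$ for all sufficiently large $n$. In this subsection ``definable'' means definable on all sufficiently large finite domains.

\begin{theorem}[Completeness Theorem]\label{complete}
Let $\alpha$ be a denial atom.
\begin{enumerate}[(a)]
\item A denial atom $\beta$ is definable in $\FO(\alpha,\QQ)$ if and only if $\Dim_\beta\preceq\Dim_\alpha$.
\item If $\alpha$ has type $4$, the same holds for every downward closed atom $\beta$ with the empty team property.
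\item If $\alpha$ has type $4$, an arbitrary atom $\beta$ is definable in the extension of $\FO(\alpha,\QQ)$ by all atoms of bounded upper dimension if and only if $\Dim_\beta\preceq\Dim_\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (a) and (b) necessity is Proposition~\ref{reduce}(a). In (c) it is the preservation theorem of \cite[Section~4]{HLV}: the upper dimension of a formula built with $\wedge$, $\vee$ and Lindstr\"om quantifiers is at most the product of the upper dimensions of its occurrences of atoms.

Assume $\Dim_\beta\preceq\Dim_\alpha$, with exponent $c$. Suppose first that $\beta$ is a denial atom and that $\alpha$ has type at most $3$. The estimates of Theorem~\ref{class} show that the type of $\beta$ is at most that of $\alpha$, and the same theorem gives $\beta\le\alpha$. So it remains to prove (b) and (c).

Let $\alpha$ have type $4$. For large $n$, let $\cG_n$ be a family of $\Dim_\beta(n)$ sets that dominates all members of $\sat{\beta}{\{1,\dots,n\}}$. Fix a partial map $h_n$ from $c$-tuples of maximal $\alpha$-free relations on $\{1,\dots,n\}$ onto $\cG_n$. If $S$ is the successor relation of a linear order of $M$ and $|M|=n$, then $S$ identifies $M$ with $\{1,\dots,n\}$. Transporting $h_n$ along this identification gives relations $h(S,\vec R)$ on $M$, and $h$ commutes with isomorphisms.

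We code a tuple of relations $\vec Z=(Z_1,\dots,Z_p)$ by the single relation
\[
E(\vec Z)=\{(\vec a_1,b_1,b_1',\dots,\vec a_p,b_p,b_p')\mid \text{for all }i,\ b_i=b_i'\text{ if and only if }\vec a_i\in Z_i\}.
\]
It is nonempty and first order definable from $\vec Z$, and $E(\vec Z)\subseteq E(\vec Z')$ implies $\vec Z=\vec Z'$. Let $\cK$ be the class of all $(M,E(S,\vec R,\{\vec a\}))$ such that $\vec a\in h(S,\vec R)$.

By Lemmas~\ref{nonperm} and~\ref{perm}, some formula $\theta(\vec R')$ interprets all partial injections, and so all successor relations. Let $\chi(\vec x,\vec y)\in\FO(\alpha)$ be given by Lemma~\ref{normal}(b) for the first order formula
\[
\vec y\in E\bigl(\theta(\vec R'),\vec R,\{\vec x\}\bigr).
\]
Consider how a nonempty team $T$ in the variables $\vec x$ can satisfy $Q_\cK\vec y\,\chi$. By Lemma~\ref{normal}, there must be maximal $\vec R',\vec R$ such that, with $S=\theta(\vec R')$, the member of $\cK$ chosen for each $\vec a\in T$ is contained in $E(S,\vec R,\{\vec a\})$. It is then equal to this code. Hence $T\subseteq h(S,\vec R)$, and the team produced by the quantifier is
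\[
W(T,S,\vec R)=\{(\vec a,\vec e)\mid\vec a\in T,\ \vec e\in E(S,\vec R,\{\vec a\})\}.
\]
Conversely, whenever $T\subseteq h(S,\vec R)$, this team witnesses that $T$ satisfies $Q_\cK\vec y\,\chi$. In case (b) the sets $h(S,\vec R)$ are the maximal members of $\sat{\beta}{M}$, so $Q_\cK\vec y\,\chi$ defines $\beta$.

For (c) we define an atom $\gamma$. The empty team satisfies $\gamma$ if and only if it satisfies $\beta$. A nonempty team satisfies $\gamma$ if it contains some $W(T_0,S,\vec R)$, where $T_0$ is a nonempty member of $\sat{\beta}{M}$ dominated by $h(S,\vec R)$. The nonempty teams that satisfy $\gamma$ form an upward closed family, so $\Dim_\gamma\le2$.

If $T_0\ne\emptyset$ and $W(T_0,S_0,\vec R_0)\subseteq W(T,S,\vec R)$, then $T_0\subseteq T$, $S_0=S$ and $\vec R_0=\vec R$. So for nonempty $T\subseteq h(S,\vec R)$, the team $W(T,S,\vec R)$ satisfies $\gamma$ if and only if $T$ is a member of $\sat{\beta}{M}$ dominated by $h(S,\vec R)$. Therefore $Q_\cK\vec y\,(\chi\wedge\gamma(\vec x,\vec y))$ defines $\beta$.
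\end{proof}

The growth classes $\mathbb{E}_k$ and $\mathbb{F}_k$ of \cite{HLV} consist of the functions bounded by $2^{O(n^k)}$ and by $n^{O(n^k)}$. The $k$-ary exclusion and dependence atoms have dimensions $2^{n^k}-2$ and $n^{n^k}$. So each of these classes is generated by a single familiar atom:

\begin{corollary}
For $k\ge1$, the upper dimension of an atom is in $\mathbb{F}_k$ if and only if the atom is definable from the $k$-ary dependence atom, Lindstr\"om quantifiers and atoms of bounded dimension. For $k\ge2$ the same holds for $\mathbb{E}_k$ and the $k$-ary exclusion atom. Atoms of bounded dimension are not needed if the atom is downward closed and has the empty team property.
\end{corollary}

\begin{remark}
Theorem~\ref{complete}(b) fails for type $3$. The atom ``the team is a matching with at most $\log n$ edges'' has dimension $n^{O(\log n)}$, but its maximal teams have unboundedly many twin classes. A relation defined by $\phi^\circ(\vec R)$ is invariant under the automorphisms of $\vec R$. If $\vec R$ comes from $\Max(\alpha_3)$, it therefore has a bounded number of twin classes.
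\end{remark}

\section{The dichotomy problem}\label{dich}

\subsection{Embedded atoms}\label{embedded}

\begin{definition}
An \emph{embedded atom} is an atom defined by a finite conjunction of \emph{rules}
\[
\forall\vec x\,\Bigl(\phi(\vec x)\to\bigvee_j\exists\vec y_j\,\psi_j(\vec x,\vec y_j)\Bigr).
\]
Here $\phi$ and the $\psi_j$ are conjunctions of $R$-atoms, equalities and inequalities. Each variable of $\vec x$ occurs in an $R$-atom of $\phi$, and each variable of $\vec y_j$ occurs in an $R$-atom of $\psi_j$. We call $\phi$ the \emph{body} and the possibly empty disjunction the \emph{head}.
\end{definition}

These are the domain independent disjunctive embedded dependencies with inequalities. They include all denial atoms and all inclusion, anonymity and independence atoms.

Fix an embedded atom $\alpha$ of width $k$. Let $v$ bound the number of variables in a rule, let $e\ge1$ bound the number of $R$-atoms in a body, and put $r=2ek$. We work inside a fixed infinite set. Let $T$ be a finite relation satisfying $\alpha$. For a finite set $C$, let $T^C$ be the union of the images of $T$ under all permutations fixing $C$ pointwise. We call $C$ a \emph{core} of $T$ if $T\cup X$ satisfies $\alpha$ for every finite $X\subseteq T^C$. A finite superset of a core is a core, and so is the set of points of $T$.

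A \emph{conflict} of $T$ consists of the following data.
\begin{itemize}
\item A rule, and an assignment $\vec a$ that satisfies the equalities and inequalities of its body. Let $t_1',t_2',\dots$ be the values of the $R$-atoms of the body under $\vec a$. We require that the head fails for $\vec a$ in $T\cup\{t_1',t_2',\dots\}$.
\item For each $i$, a tuple $t_i\in T$ with the same equality type as $t_i'$.
\end{itemize}
The \emph{support} of the conflict is the set of points of all the $t_i$ and $t_i'$. It has at most $r$ elements. The \emph{moved set} $Z$ consists of the elements that occur in some $t_i$ or $t_i'$ at a coordinate where these two tuples differ. For each $i$ there is $\pi_i\in\Sym(Z)$ with $\pi_it_i=t_i'$.

\begin{lemma}\label{cores}
A finite set is a core of $T$ if and only if it meets the moved set of every conflict.
\end{lemma}

\begin{proof}
If $C$ misses a moved set, then all the $t'_i$ of that conflict are in $T^C$, so $C$ is not a core. Conversely, suppose that $T\cup X$ violates a rule at $\vec a$, with $X\subseteq T^C$. Each tuple $t_i'$ of the body is the image of some $t_i\in T$ under a permutation fixing $C$. Heads are positive in $R$, so the head also fails in $T\cup\{t_1',t_2',\dots\}$. This is a conflict whose moved set misses $C$.
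\end{proof}

Let $\nu(T)$ be the largest number of conflicts of $T$ with pairwise disjoint moved sets. It is finite, because every moved set contains a point of $T$. By Lemma~\ref{cores}, the moved sets of $\nu(T)$ such conflicts together form a core of size at most $r\nu(T)$.

\begin{lemma}\label{shrink}
There is a constant $d$ such that if $\nu=\nu(T)\ge2$, then for some set $M$ with $\nu\le|M|\le\nu^d$ the relation $T\cap M^k$ satisfies $\alpha$ and has $\nu$ conflicts with disjoint moved sets and with supports in $M$.
\end{lemma}

\begin{proof}
Take $\nu$ conflicts with disjoint moved sets, and let $C_0$ be the union of their supports. It is a core. We define $C_0\subseteq C_1\subseteq\dots\subseteq C_{v+1}$.

Given $C_i$, consider each rule and each equality type over $C_i$ of an assignment that satisfies its body in $T$. Choose $\vec a^*$ of this type whose elements outside $C_i$ are not points of $T$. The set $X$ of body tuples of $\vec a^*$ is contained in $T^{C_i}$. So the head holds for $\vec a^*$ in $T\cup X$, say with witnesses $\vec b$. Add to $C_{i+1}$ the elements of $\vec b$ that are not in $\vec a^*$. The number of equality types is polynomial in $|C_i|$, so $M=C_{v+1}$ has size at most $\nu^d$ for a constant $d$.

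Let $\vec a$ satisfy the body of a rule in $T_1=T\cap M^k$. As $\vec a$ has at most $v$ elements, there is $i\le v$ such that $\vec a$ has no element in $C_{i+1}\setminus C_i$. Take $\vec a^*$, $X$ and $\vec b$ as chosen for the type of $\vec a$ over $C_i$. Let $f$ send $\vec a^*$ to $\vec a$ and fix the other elements of $\vec b$. These lie in $C_{i+1}$, and the elements of $\vec a$ in $C_{i+1}$ belong to $\vec a^*$. So $f$ is injective.

A tuple of $X$ used by the head is sent by $f$ to a body tuple of $\vec a$, which is in $T_1$. A tuple of $T$ used by the head has all its points in $C_{i+1}$ and is fixed by $f$, so it is in $T_1$ too. Thus the head holds for $\vec a$ in $T_1$. Finally, the chosen conflicts remain conflicts of $T_1$, because their supports lie in $M$ and heads are positive.
\end{proof}

\begin{theorem}[Dichotomy for embedded atoms]\label{ded}
If $\alpha$ is an embedded atom, then either $\Dim_\alpha$ is bounded by a polynomial, or there is $\varepsilon>0$ such that $\Dim_\alpha(n)\ge2^{n^\varepsilon}$ for infinitely many $n$.
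\end{theorem}

\begin{proof}
Suppose first that $\nu(T)$ is bounded. Then every $T\in\sat{\alpha}{M}$, for finite $M$, has a core $C$ of size at most a constant $s$. The relation $T^C\cap M^k$ dominates $T$ and is invariant under the permutations of $M$ that fix $C\cap M$ pointwise. There are $O(|M|^s)$ such relations.

Otherwise take $T$ with $\nu=\nu(T)$ large, and let $M$ and $T_1=T\cap M^k$ be as in Lemma~\ref{shrink}. By Lemma~\ref{folk}(a) there are $\nu'\ge\nu/(2r+1)$ conflicts such that the moved set $Z_a$ of each misses the supports of the others. Let $\Gamma=\prod_a\Sym(Z_a)$. Every $\gamma\in\Gamma$ acts on the support of the $a$th conflict as its component $\gamma_a$ does, and $\gamma T_1$ satisfies $\alpha$.

Fix a set $G$ that dominates some $\gamma T_1$. Let $t_{a,i},t'_{a,i}$ be the tuples of the $a$th conflict, and put
\[
\Gamma_a=\{\sigma\in\Sym(Z_a)\mid\sigma t_{a,i}\in G\text{ for all }i\}.
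\]
If $\Gamma_a$ were all of $\Sym(Z_a)$, then $\gamma t'_{a,i}=\gamma_a\pi_it_{a,i}\in G$ for all $i$. The relation $\gamma(T_1\cup\{t'_{a,1},t'_{a,2},\dots\})$ would then lie in $[\gamma T_1,G]$, although it violates $\alpha$. So each $\Gamma_a$ is a proper subset of $\Sym(Z_a)$.

If $G$ dominates $\delta T_1$ with $\delta\in\Gamma$, then $\delta\in\prod_a\Gamma_a$. This holds for at most a fraction $(1-1/r!)^{\nu'}$ of $\Gamma$. Hence
\[
\Dim_\alpha(|M|)\ge(1-1/r!)^{-\nu/(2r+1)}.
\]
Since $\nu\le|M|\le\nu^d$ and $\nu$ is unbounded, the second alternative holds for every $\varepsilon<1/d$.
\end{proof}

The exponent $\varepsilon$ cannot always be taken to be $1$.

\begin{example}
For $T\subseteq M^4$, let $U$ be its projection to the first coordinate and $S$ its projection to the last three. A \emph{collision} is a pair of distinct triples of $S$ with the same last entry. Let $\alpha$ say that for all $u,u'\in U$, either there is $w$ with $(u,u',w)\in S$ or there is a collision. This is an embedded atom.

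The teams with a collision are dominated by $M^4$. Any other team that satisfies $\alpha$ has $|U|^2\le n$ and is dominated by $U\times M^3$. For the lower bound, for each $U$ of size $\lfloor\sqrt n\rfloor$ let $S_U$ be the graph of an injection $U^2\to M$. If $G$ dominates $U\times S_U$, then $\{u\mid(u,s)\in G\}=U$ for every $s\in S_U$. So one $G$ dominates at most $n^3$ of these teams. Therefore $\Dim_\alpha(n)=2^{\Theta(\sqrt n\log n)}$.
\end{example}

\subsection{Convex atoms}

The next theorem does not assume domain independence.

\begin{theorem}\label{convex}
If $\alpha$ is a convex first order atom of width $k$, then either $\Dim_\alpha$ is bounded by a polynomial, or $\Dim_\alpha(n)\ge2^{n/(8k+4)}$ for infinitely many $n$.
\end{theorem}

\begin{proof}
By convexity, a member of $\sat{\alpha}{M}$ is maximal if and only if no single tuple can be added to it. So the maximal members, whose number is the dimension, are defined by a sentence of some quantifier rank $q$. If each of them has a twin class missing at most $s$ elements, for a fixed $s$, then there are $O(n^s)$ of them.

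Otherwise there are arbitrarily large $s\ge q+k+2$ and finite maximal $R$ whose largest twin class misses exactly $s$ elements. If this class has more than $s$ elements, delete all but $s$ of them. The Ehrenfeucht--Fra\"\i ss\'e game shows that the result is still maximal. Non-twins remain non-twins, since a witnessing tuple can be moved within the class to the part we keep. So we may assume that $R$ has $n\ge s$ elements and that no twin class has more than $n/2$ of them.

Choose greedily at least $n/4$ disjoint pairs of non-twins $u_a,u_a'$, and tuples $t_a\in R$ with $(u_a\,u_a')t_a\notin R$. By Lemma~\ref{folk}(a) we can keep at least $n/(8k+4)$ pairs so that each $t_a$ avoids the other pairs. If $\gamma$ is a product of some of these transpositions, then $t_a\in\gamma R$ if and only if $(u_a\,u'_a)$ is not a factor of $\gamma$. So the maximal relations $\gamma R$ are all distinct.
\end{proof}

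\subsection{Intermediate dimensions}

It is convenient to describe atoms by means of several relations. A tuple of relations $(Z_1,\dots,Z_q)$ on $M$, of arities $r_i$, is a subset of the disjoint union $\Sigma$ of the powers $M^{r_i}$. Let $k=q+\max_ir_i$, and let $|M|\ge2$. Define a surjection $p\colon M^k\to\Sigma$ by sending $(u_1,\dots,u_q,\vec x)$ to the first $r_i$ entries of $\vec x$ in the $i$th summand, where $i$ is least with $u_i=u_q$.

A first order definable family $\cB$ of tuples of relations gives the first order atom $\{T\mid p[T]\in\cB\}$. It inherits downward closure and union closure from $\cB$. If $G$ dominates $p[T]$, then $p^{-1}[G]$ dominates $T$. If $G$ dominates or supports $T$, then $p[G]$ dominates or supports $p[T]$, respectively. Hence the atom has upper dimension $\DD(\cB)$ and dual upper dimension at least $\DDd(\cB)$; compare \cite[Section~3]{HLV}. Below we assume $n\ge2$.

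We pair each relation with an intended complement, a device familiar from the counterexamples to Lyndon's theorem on finite models \cite{AG,St}. A pair $(\vec R,\vec R')$ is \emph{total} if $R_i\cup R_i'$ is the full relation for every $i$. It has a \emph{clash} if some $R_i\cap R_i'$ is nonempty. It is \emph{exact} if it is total and has no clash. No exact pair properly contains another.

\begin{theorem}\label{realize}
Let $\Phi(U)$ be an existential second order sentence about a relation $U$, and let $N(n)$ be the number of relations on $\{1,\dots,n\}$ that satisfy it. There is a union closed first order atom $\alpha$ with the empty team property such that
\[
N(n)\le\Dim_\alpha(n)\le N(n)+2.
\]
\end{theorem}

\begin{proof}
Write $\Phi(R_1)$ as $\exists R_2\dots\exists R_l\,\psi(\vec R)$ with $\psi$ first order. Let $\cB$ consist of the tuples $(\vec R,\vec R',P)$, where $P$ has the arity of $R_1$, that satisfy one of the following conditions.
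\begin{enumerate}[(i)]
\item $P=\emptyset$.
\item $(\vec R,\vec R')$ is total and has a clash.
\item $(\vec R,\vec R')$ is exact, $\psi(\vec R)$ holds, and $P\subseteq R_1$.
\end{enumerate}
Consider a union of members of $\cB$ in which $P\neq\emptyset$. It is total. If it has no clash, then every member with nonempty $P$ satisfies (iii) with the same $\vec R$ and $\vec R'$ as the union, and so the union satisfies (iii). Thus $\cB$ is union closed.

Let $G_U$ be the tuple in which $P=U$ and all other relations are full. Members of the first kind are dominated by $G_\emptyset$, and those of the second kind by the full tuple. A member of the third kind is dominated by $G_{R_1}$, since any enlargement of $(\vec R,\vec R')$ creates a clash. So $\DD(\cB)\le N(n)+2$.

For each $U$ that satisfies $\Phi$, choose a member of the third kind with $P=R_1=U$. Adding a single tuple to $P$ leads out of $\cB$. So any set that dominates this member has last component $U$. Hence $\DD(\cB)\ge N(n)$.
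\end{proof}

\begin{corollary}\label{between}
Let $m(n)\le n$ be computable in time polynomial in $n$.
\begin{enumerate}[(a)]
\item Some union closed first order atom has upper dimension $\binom{n}{m(n)}+O(1)$.
\item If $1\le m(n)\le\sqrt n$, then for some first order atom the upper, dual upper and cylindrical dimensions are all $n^{\Theta(m(n))}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) By Fagin's theorem \cite{Li}, the property $|U|=m(|M|)$ of a set $U$ is existential second order on finite models. Apply Theorem~\ref{realize}.

(b) Skolemize the sentence from (a) and replace functions with their graphs. We obtain a conjunction $\eta$ of a universal sentence and of sentences $\forall\vec x\,\exists y\,F(\vec x,y)$, such that $(M,U)$ expands to a model of $\eta$ if and only if $|U|=m(|M|)$. Add two unary predicates $P,P'$. Let $\cB$ consist of the tuples of relations in which $\eta$ fails or $U\subseteq P'\setminus P$.

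The tuples in which $\eta$ fails form a union of polynomially many intervals with lower ends of bounded size. For each set $A$ of size $m(n)$, the conditions $A\subseteq U\cap P'$ and $A\cap P=\emptyset$ define an interval with lower end of size $2m(n)$. It is contained in $\cB$, since $\eta$ then forces $U=A$. These intervals cover the rest of $\cB$. The inverse image under $p$ of an interval with lower end of size $l$ is a union of at most $n^{kl}$ intervals. So the cylindrical dimension of the atom is $n^{O(m(n))}$.

For each $A$ as above, choose a model of $\eta$ with $U=P'=A$ and $P=M\setminus A$. A set that dominates it has $P=M\setminus A$, and a set that supports it has $P'=A$. So the other two dimensions are at least $\binom{n}{m(n)}\ge n^{m(n)/2}$.
\end{proof}

Taking $m(n)$ to be about $\log n$ or $\log^*n$, we see that the dichotomy fails for each of the three dimensions.

\begin{theorem}\label{undec}
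It is undecidable whether the upper dimension of a first order atom is bounded by a polynomial, even for downward closed atoms.
\end{theorem}

\begin{proof}
Given a sentence $\psi(\vec R)$, let $\cB$ consist of the pairs $(\vec R,\vec R')$ that are not total, together with the exact pairs that satisfy $\psi(\vec R)$. This family is downward closed. Every exact member is maximal. Every other member is contained in one of the polynomially many pairs obtained from the full pair by removing one tuple from both $R_i$ and $R'_i$. So $\DD(\cB)$ is the number of models of $\psi$ on $M$, up to a polynomial error.

Given a relational sentence $\chi$, let $\psi$ say that a new unary predicate is nonempty and that $\chi$ holds relativized to it. Include in $\vec R$ a further unary predicate that does not occur in $\psi$. If $\chi$ has no finite model, the dimension is polynomially bounded. Otherwise it is at least $2^n$ for large $n$. The claim follows from Trakhtenbrot's theorem \cite{Li}.
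\end{proof}

The same construction, for a sentence $\psi$ whose spectrum is infinite and co-infinite, shows that ``infinitely many'' cannot be replaced with ``almost all'' in Theorem~\ref{convex}.

\section{Infinite models}\label{infinite}

In \cite{HLV} it is observed that the arity hierarchy of dependence atoms collapses on infinite domains, and it is asked whether the unary dependence atom already defines the others there. It does, and we can say exactly what is left of the hierarchy. In this section $\le$ and interpretability refer to infinite domains only. We need the following part of Shelah's theorem.

\begin{theorem}[\cite{Sh73}]\label{shelah}
Let $\cK$ be a class of relations defined by a first order sentence. On infinite domains, and allowing elements as parameters, either the class of partial injections interprets $\cK$, or $\cK$ interprets the class of all binary relations.
\end{theorem}

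\begin{theorem}\label{six}
On infinite domains every denial atom is equivalent to exactly one of the atoms $\alpha_0,\dots,\alpha_5$ of Example~\ref{standard}. These form a strictly increasing chain, and $\FO(\alpha_5)$ is as expressive as dependence logic. Hence sets of denial atoms generate exactly six logics on infinite models.
\end{theorem}

\begin{proof}
The atom $\alpha_5$ has type $4$ by its dimension, so $\Max(\alpha_5)$ interprets all sets. Its members are the total functions. Two of them can form a bijection $M\to M^2$, and with such a bijection a relation of any given arity is coded by a set. By Proposition~\ref{reduce}(b), $\beta\le\alpha_5$ for every denial atom $\beta$, and in particular for all dependence atoms.

Atoms of type at most $3$ are covered by Theorem~\ref{class}. Let $\alpha$ have type $4$, so that $\alpha_4\le\alpha\le\alpha_5$. Apply Theorem~\ref{shelah} to $\Max(\alpha)$; parameters are harmless by Lemma~\ref{points}(b). In the first case $\alpha\le\alpha_4$, because $\Max(\alpha_4)$ interprets all partial injections. In the second case $\alpha_5\le\alpha$.

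It remains to show that the chain is strict, for which we use Proposition~\ref{reduce}(b) again. The atoms $\alpha_0,\dots,\alpha_3$ have $1$, $2$, $|M|$ and $2^{|M|}$ maximal teams, so none of $\alpha_0,\alpha_1,\alpha_2$ defines its successor. A relation defined from finitely many sets has finitely many twin classes, so $\alpha_4\not\le\alpha_3$.

Finally, finitely many partial injections form a structure of bounded degree. By Gaifman's locality theorem \cite{Li}, a definable binary relation depends, on pairs of elements far apart, only on their neighbourhood types, of which there are finitely many. So it is not an equivalence relation with infinitely many infinite classes: two classes would contain infinitely many elements of the same type, and would then be related. A function defines such a relation as its kernel. Hence $\alpha_5\not\le\alpha_4$.
\end{proof}

\section{Conclusion}\label{concl}

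For denial atoms, the upper dimension is all that matters for definability with Lindstr\"om quantifiers on finite models. Below factorial growth it even determines the logic without them. The gap above polynomial growth seen in the standard atoms comes from their special form. It persists for embedded dependencies and for convex atoms, but first order definability alone does not imply it, even for union closed atoms.

The following questions remain open.

\begin{enumerate}[(1)]
\item Does the last step of Theorem~\ref{six} hold on finite models? That is, if a denial atom is not definable from $\alpha_4$, does it define $\dep(x,y)$?
\item Which dimensions beyond $n^{O(n)}$ occur for denial atoms? Are they linearly ordered by $\preceq$? By Theorem~\ref{complete} this asks for the structure of the logics $\FO(\alpha,\QQ)$.
\item Does Theorem~\ref{six} extend to downward closed first order atoms that are not domain independent? On an infinite domain a team satisfying such an atom need not lie below a maximal one, so Proposition~\ref{reduce} is not available.
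\item Can one decide which alternative of Theorem~\ref{ded} holds for a given embedded atom?
\end{enumerate}

\end{document}
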